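\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{MainThm}{Theorem}
\newtheorem{MainCor}[MainThm]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\XX}{\mathbb X}
\newcommand{\CP}{\mathbb C\mathbf P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\eu}{\mathbf{eu}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PU}{\mathrm{PU}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
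\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pardeg}{pardeg}

\title[Super-maximal representations and compact components]{Super-maximal representations into Hermitian Lie groups and compact components of relative character varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the super-maximal representations of Deroin and Tholozan from $\PSL(2,\R)$ to every simple Hermitian Lie group, including the two exceptional ones. They form compact components of relative character varieties of punctured spheres. For positive peripheral classes we identify these components with explicit K\"ahler quotients, symplectically when the classes are generic. We then prove a converse for an arbitrary non-compact simple Lie group $G$ and elliptic peripheral classes. A compact component containing a Zariski dense representation can only occur in genus $0$, and such components occur for infinitely many numbers $n$ of punctures if and only if $G$ is Hermitian. When each peripheral element has a single fixed point in $G/K$, every compact component is super-maximal as soon as $n>2+\frac14\dim G/K$. This bound is sharp for $\PU(2,q)$, for every $q$.
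\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Overview}
Let $\Sigma_{g,n}$ be an oriented surface of genus $g$ with $n$ punctures and negative Euler characteristic, and let $c_1,\dots,c_n$ be positive loops around the punctures. Let $G$ be a connected non-compact simple Lie group with trivial centre, $K$ a maximal compact subgroup, $\XX=G/K$ and $d=\dim_\R\XX$. An element of $G$ is \emph{elliptic} if it fixes a point of $\XX$, and \emph{strictly elliptic} if it fixes exactly one. In $\PSL(2,\R)$, every non-trivial elliptic element is strictly elliptic. Given elliptic conjugacy classes $C=(C_1,\dots,C_n)$, the \emph{relative character variety} $\Rep_C(\Sigma_{g,n},G)$ is the space of conjugacy classes of reductive representations $\rho:\pi_1(\Sigma_{g,n})\to G$ with $\rho(c_i)\in C_i$. If some $C_i$ is strictly elliptic, reductivity is automatic.

For $G=\PSL(2,\R)$, Deroin and Tholozan \cite{DT}, generalizing Benedetto--Goldman \cite{BG}, found compact components of $\Rep_C(\Sigma_{0,n},G)$ and showed that they are symplectomorphic to $\CP^{n-3}$. Mondello \cite{Mo} classified all the components for this group. In higher rank, compact components were constructed for suitable $C$ by Tholozan--Toulisse \cite{TT}, for $\mathrm{SU}(p,q)$, $\mathrm{Sp}(2m,\R)$ and $\mathrm{SO}^*(2m)$, and by Feng--Zhang \cite{FZ}, for $\mathrm{SO}_0(2,q)$. For generic classes in rank $r$, Wu \cite{Wu} showed that the local systems of \emph{minimal energy} form a compact component for some $\mathrm U(p,q)$. He proved that these are unitary if $g>0$, and that their Hodge filtration has at most two steps if $n>5r^2-25$.

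These works leave aside the exceptional Hermitian groups, the symplectic type of the components in higher rank, and the problem of classifying \emph{all} compact components (see \cite[\S1.4]{Ma}). We address these three questions. The main result is the classification, Theorem~\ref{t:classification}.

\subsection{Volume, relative Euler class and super-maximal representations}
Assume that $G$ is Hermitian. Fix one of the two invariant complex structures of $\XX$, and let $N=\dim_\C\XX$. Let $\rho:\pi_1(\Sigma_{0,n})\to G$ be such that each $\rho(c_i)$ is strictly elliptic. Its derivative at its fixed point has eigenvalues $e^{2\pi i\alpha_{ij}}$, with $\alpha_{ij}\in(0,1)$. Let $\omega_\XX$ be minus the Ricci form of $\XX$, and let $f$ be a smooth equivariant map to $\XX$ which is locally constant near the punctures. Following \cite{DT} (see also \cite{BIW}), set
\[
\Vol(\rho)=\int_{\Sigma_{0,n}}f^*\omega_\XX,\qquad \Theta(\rho)=2\pi\sum_{i,j}\alpha_{ij},\qquad \eu(\rho)=\frac{\Vol(\rho)+\Theta(\rho)}{2\pi}.
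\]
We will see that $\eu(\rho)$ is an integer, and that $\eu(\rho)\geq N$ if $\rho$ admits an equivariant holomorphic map.

\begin{defi}
Such a representation is \emph{super-maximal} if $\eu(\rho)=N$ and if, for some point of the Teichm\"uller space $\mathcal T_{0,n}$, there is a $\rho$-equivariant holomorphic map $\widetilde\Sigma_{0,n}\to\XX$.
\end{defi}

When $\XX$ is the lower half-plane, our $\eu$ is $n$ minus the Euler class of \cite{DT}, and we recover their notion for elliptic peripherals.

\begin{MainThm}\label{t:SM}
Let $G$ be Hermitian and $n\geq3$. The super-maximal representations form a non-empty open subset of $\Hom(\pi_1(\Sigma_{0,n}),G)$. In each $\Rep_C(\Sigma_{0,n},G)$ they form a compact (possibly empty) union of connected components. A super-maximal representation sends every simple closed curve to an elliptic element, and admits a unique equivariant holomorphic map for every point of $\mathcal T_{0,n}$.
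\end{MainThm}

\subsection{The symplectic structure of super-maximal components}
Let $\fg=\fk\oplus\fp$ be the \emph{complexified} Cartan decomposition of $\Lie G$, and $B$ a positive multiple of the Killing form. It defines the Atiyah--Bott--Goldman symplectic form $\omega_G$ \cite{AB,Go,GHJW}. When $G$ is Hermitian, $\fp=\fp^+\oplus\fp^-$, and there is a central element $\zeta\in i\Lie K$ acting by $\pm1$ on $\fp^\pm$. For $u\in\fp^+$, let $u^*\in\fp^-$ be its adjoint with respect to the compact real form.

Call $a\in i\Lie K$ \emph{positive} if its eigenvalues on $\fp^+$ lie in $(0,1)$. Given positive $a_1,\dots,a_n$, let $C_i$ be the class of $\exp(2\pi i a_i)$, and define
\begin{gather*}
W=K\cdot a_1\times\dots\times K\cdot a_n\times(\fp^+)^{n-2},\\
\mu(b,u)=\sum_{i=1}^n b_i+\sum_{j=1}^{n-2}[u_j,u_j^*]-\zeta .
\end{gather*}
We give $W$ the standard product K\"ahler form for which $2\pi\mu$ is a moment map, $i\Lie K$ being identified with $(\Lie K)^*$ by $B$.

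\begin{MainThm}\label{t:symplectic}
The set of super-maximal representations in $\Rep_C(\Sigma_{0,n},G)$ is homeomorphic to $\mu^{-1}(0)/K$. In particular it is empty or connected. Suppose that $K$ acts on $\mu^{-1}(0)$ with finite stabilizers, which holds when the spectra of the $a_i$ avoid finitely many hyperplanes. Then the two spaces are symplectomorphic orbifolds.
\end{MainThm}

For $G=\PU(p,1)$, every strictly elliptic class comes from a positive element. Take for instance $a_i=\alpha_i\zeta$, with $\lambda=2\pi(1-\sum\alpha_i)>0$, and let $B$ be the trace form. The quotient is the Grassmannian of $p$-planes in $\C^{n-2}$, in which lines have area $2\pi\lambda/(p+1)$. For $p=1$ this is the theorem of \cite{DT}, with the volume $(\pi\lambda)^{n-3}/(n-3)!$.

For the classical groups, quotients of this kind appear as complex varieties in \cite{TT,FZ}, under additional conditions on the weights. For compact groups and small weights, an analogous symplectomorphism is due to Jeffrey \cite{Je}.

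\subsection{Classification of compact components}
We now drop the assumption that $G$ is Hermitian. Let $\nu$ be the smallest rank of a simple ideal of $\fk$, with $\nu=\infty$ for $\PSL(2,\R)$.

\begin{MainThm}\label{t:classification}
Let $C_1,\dots,C_n$ be elliptic classes and let $M$ be a compact connected component of $\Rep_C(\Sigma_{g,n},G)$.
\begin{enumerate}
\item[(a)] If $M$ contains a Zariski dense representation, or if some $C_i$ is strictly elliptic, then $g=0$.
\item[(b)] Assume that all the $C_i$ are strictly elliptic and that
\[
n>2+\frac d4\qquad\text{or}\qquad n\geq3+\frac d{2\nu}.
\]
Then $G$ is Hermitian, and $M$ consists of super-maximal representations for one of the two complex structures of $\XX$.
\item[(c)] Assume that no $C_i$ is trivial, that $M$ contains a Zariski dense representation $\rho$, and that $n>(\dim G)^4$. Then $G$ is Hermitian, and $\rho$ admits an equivariant holomorphic or antiholomorphic map for every point of $\mathcal T_{0,n}$.
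\end{enumerate}
\end{MainThm}

There is no genericity or smoothness hypothesis. The first bound in (b) is attained: for every $n\geq3$, the group $\PU(2,n-2)$, for which $n=2+d/4$, has a compact component that is not super-maximal (Proposition~\ref{p:sharp}).

The second bound grows at most linearly with the rank of $\fg$, as one reads on the list of classical groups. For $\PU(p,q)$, statement (b) applies as soon as $n\geq2(p+q)$. This improves the quadratic bound of \cite{Wu}, and it concerns all compact components rather than those of minimal energy. For $\PU(p,1)$ and $n\geq5$, Theorems~\ref{t:symplectic} and~\ref{t:classification} describe all compact components with strictly elliptic classes.

\begin{MainCor}\label{c:hermitian}
Say that $(G,n)$ has property $(\mathrm C)$ if, for some $g$ and some non-trivial elliptic classes, $\Rep_C(\Sigma_{g,n},G)$ has a compact component containing a Zariski dense representation. If $G$ is Hermitian, $(\mathrm C)$ holds for all $n\geq3$. Otherwise it holds for at most finitely many $n$.
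\end{MainCor}

Indeed, Zariski dense representations are dense in $\Hom(\pi_1(\Sigma_{0,n}),G)=G^{n-1}$, so this follows from Theorems~\ref{t:SM} and~\ref{t:classification}.

The bound in (c) is crude. We do not classify the compact components below the thresholds of Theorem~\ref{t:classification}, nor do we treat non-elliptic peripheral classes.

\section{Super-maximal representations}\label{s:SM}

In this section $G$ is Hermitian and $g=0$. We prove Theorem~\ref{t:SM}, except for non-emptiness, which is postponed to subsection~\ref{ss:existence}.

\subsection{The Euler class as a degree}
Let $\mathcal H$ be the set of representations with strictly elliptic peripherals. An element of $K$ is strictly elliptic exactly when $1$ is not one of its eigenvalues on $\fp$. By the implicit function theorem, $\mathcal H$ is open and the fixed point $o_i$ of $\rho(c_i)$ depends smoothly on $\rho$.

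Fix $\rho\in\mathcal H$ and $\sigma\in\mathcal T_{0,n}$, which identifies $\Sigma_{0,n}$ with $\CP^1\setminus\{x_1,\dots,x_n\}$. Realize $\XX$ as a bounded convex domain in $T_{o_i}\XX$ on which the stabilizer of $o_i$ acts linearly (the Harish-Chandra realization). Write $\rho(c_i)=e^{2\pi iA_i}$, where $A_i$ is Hermitian with eigenvalues $\alpha_{ij}\in(0,1)$. Let $z$ be a coordinate centred at $x_i$. Over a punctured disc, the flat $\XX$-bundle of $\rho$ is
\[
\{(z,w)\mid z\neq0,\ z^{A_i}w\in\XX\}.
\]
Adding the fibres $\{0\}\times T_{o_i}\XX$, we get a complex manifold $Y_{\sigma,\rho}$ with a holomorphic submersion onto $\CP^1$.

If $f$ is an equivariant holomorphic map, then $z^{-A_i}f$ is single valued and is $o(1/|z|)$, hence holomorphic at $0$. So equivariant holomorphic maps are the same as holomorphic sections of $Y_{\sigma,\rho}$, and they tend to $o_i$ at the punctures. The normal bundle $\cN_f$ of such a section is the sheaf of bounded holomorphic sections of $f^*T\XX$. Its local sections tend to $0$ at the punctures.

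\begin{lem}\label{l:degree}
The function $\eu$ is integer valued and locally constant on $\mathcal H$. An equivariant holomorphic map $f$, if it exists, is unique, and $\deg\cN_f=-\eu(\rho)\leq-N$. Equality holds if and only if $\cN_f\simeq\cO(-1)^N$.
\end{lem}

\begin{proof}
By convexity, every continuous section of $Y_{\sigma,\rho}$ is homotopic to a smooth one with $w=0$ near the punctures. Along the latter, the Chern--Weil formula shows that the vertical tangent bundle has degree $-\frac1{2\pi}\Vol(\rho)-\sum\alpha_{ij}=-\eu(\rho)$. This degree is a locally constant integer.

The distance between two equivariant holomorphic maps is subharmonic and tends to $0$ at the punctures, so it vanishes. Since $\XX$ has non-positive bisectional curvature, the same argument applies to the norm of a holomorphic section of $\cN_f$. Hence $H^0(\cN_f)=0$, and $\cN_f$ is a sum of line bundles of negative degree.
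\end{proof}

\subsection{Geometrization and compactness}

\begin{prop}\label{p:clopen}
The set of pairs $(\sigma,\rho)$ such that $\eu(\rho)=N$ and $Y_{\sigma,\rho}$ has a holomorphic section is open and closed in $\mathcal T_{0,n}\times\mathcal H$. The section depends smoothly on the pair.
\end{prop}

\begin{proof}
The manifolds $Y_{\sigma,\rho}$ form a smooth family. The linearization of the Cauchy--Riemann equation at a holomorphic section is the $\bar\partial$-operator of $\cN_f\simeq\cO(-1)^N$, which is invertible. The implicit function theorem gives openness and smooth dependence, as in Kodaira's stability theorem \cite{Kod}.

Let now $(\sigma_k,\rho_k)\to(\sigma,\rho)$, with holomorphic maps $f_k$. By the Schwarz lemma, the $f_k$ are uniformly Lipschitz for the hyperbolic metrics of the $\sigma_k$. So, for a base point $x$, the element $\rho_k(c_1)$ moves $f_k(x)$ by a bounded amount. The displacement functions of the $\rho_k(c_1)$ are convex and converge to a convex function with a single zero. Therefore $f_k(x)$ stays bounded. By Ascoli's theorem, a subsequence of $(f_k)$ converges to a $\rho$-equivariant $\sigma$-holomorphic map.
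\end{proof}

Since $\mathcal T_{0,n}$ is connected, a super-maximal representation has a holomorphic map for every $\sigma$. Moreover the super-maximal representations form an open and closed subset of $\mathcal H$, hence a union $M$ of components of $\Rep_C(\Sigma_{0,n},G)$.

Compactness follows as in \cite{DT}. Fix $\sigma$, and conjugate each representation so that $f(x)$ is the origin of $\XX$. By the Schwarz lemma, the images of the generators then stay in a compact subset of $G$. As the classes $C_i$ are closed, $M$ is compact.

\subsection{Simple closed curves}
Let $\gamma$ be a non-peripheral simple closed curve. Choose peripheral elements $c,c'$ on either side of it, so that the Dehn twist $T$ along $\gamma$ fixes $c$ and conjugates $c'$ by $\gamma$. Let $o,o'$ be the fixed points of $\rho(c),\rho(c')$. The distance between $o$ and $o'$ is a continuous function of $[\rho]\in M$, so it is bounded. The definition of super-maximality is invariant under $T$, so $\mathrm{dist}(o,\rho(\gamma)^ko')$ is bounded for $k\in\mathbb Z$. Thus $\rho(\gamma)$ has a bounded orbit, and therefore a fixed point.

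\section{Parabolic Higgs bundles}\label{s:Higgs}

We collect the known results that we need, for arbitrary $G$ and $g$. Write $\Sigma_{g,n}=X\setminus D$, where $X$ is a compact Riemann surface with canonical bundle $\Omega$ and $D=x_1+\dots+x_n$. Choose $a_i\in i\Lie K$ with $\exp(2\pi ia_i)\in C_i$.

\subsection{Definitions}
A \emph{parabolic $K_\C$-bundle} $P$ with weights $a_i$ is a torsor under the group scheme whose sections near $x_i$ are the maps $k(z)\in K_\C$ with $|z|^{a_i}k(z)|z|^{-a_i}$ bounded. A section $v$ of an associated bundle is measured near $x_i$ by the norm of $|z|^{a_i}v$.

Let $\cK$, $\cP$ and $\cG=\cK\oplus\cP$ be the sheaves of bounded sections associated with $\fk$, $\fp$ and $\fg$. They are parabolic vector bundles of parabolic degree $0$. Their weights at $x_i$ are the $\alpha\in[0,1)$ such that $e^{2\pi i\alpha}$ is an eigenvalue of $\exp(2\pi ia_i)$. The form $B$ identifies $\cK^\vee$ and $\cP^\vee$ with the sheaves of sections of norm $o(1/|z|)$. In the Hermitian case, $\cP=\cP^+\oplus\cP^-$. A \emph{Higgs bundle} is a pair $(P,\varphi)$ with $\varphi\in H^0(\cP^\vee\otimes\Omega)$.

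For $\xi\in i\Lie K$, let $Q_\xi\subset K_\C$ be the parabolic subgroup preserving the sums $\fg_{\geq k}$ of eigenspaces of $\ad\xi$. A reduction $\tau$ of $P$ to $Q_\xi$ gives a filtration $\cG_{\geq k}$ of $\cG$. We set
\[
\pardeg\tau=\sum_kk\,\pardeg(\gr_k\cG)=\int_\R\pardeg(\cG_{\geq k})\,dk .
\]
The reduction is \emph{admissible} if $\varphi$ takes values in $\cG_{\geq0}$. The Higgs bundle is \emph{semistable} if $\pardeg\tau\leq0$ for all admissible $\tau$, and \emph{stable} if the inequality is strict whenever $\xi\neq0$. By linearity it suffices to test finitely many $\xi$, namely generators of the rays of the fan cut out by the weights of $\fg$ in a Cartan subalgebra of $\fk$. Semistability is a Zariski open condition, and a semistable Higgs bundle has a canonical polystable degeneration.

\subsection{The non-abelian Hodge correspondence}
We use the following results. The first one is used in the same form in \cite{TT,FZ}.

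\begin{enumerate}
\item[(H1)] \cite{Si,BGM}. The space $\Rep_C(\Sigma_{g,n},G)$ is homeomorphic to the moduli space of polystable Higgs bundles. In particular, an algebraic family of semistable Higgs bundles induces a continuous map from its base to $\Rep_C(\Sigma_{g,n},G)$, and the characteristic polynomial of $\ad\varphi$ is a continuous function on that space.

The Higgs bundle of $\rho$ comes from an equivariant harmonic map $f$ of finite energy, with $\varphi=\partial f$. The parabolic Higgs vector bundle $(\cG,\ad\varphi)$ is then polystable, and its invariant subbundles of parabolic degree $0$ are flat subbundles of $\mathrm{Ad}\,\rho$.

\item[(H2)] \cite{BR,Yo,He}. Higgs bundles form an algebraic stack. First order deformations and obstructions lie in $\mathbb H^1$ and $\mathbb H^2$ of the complex
\[
\mathcal C^\bullet=\big(\cK\xrightarrow{\ \ad\varphi\ }\cP^\vee\otimes\Omega\big).
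\]
\item[(H3)] \cite{Kon,BB,BGM}. On the stable locus, the correspondence is a diffeomorphism of orbifolds. With the appropriate sign convention, $\omega_G$ is K\"ahler for the complex structure of the moduli space of Higgs bundles.
\end{enumerate}

In the Hermitian case, $f$ is holomorphic if and only if $\varphi$ takes values in $\cP^+$. For strictly elliptic classes we then have $\cP^+=\cN_f$. By Lemma~\ref{l:degree}, a semistable Higgs bundle on $\CP^1$ thus gives a super-maximal representation provided that
\begin{equation}\label{e:SMHiggs}
\varphi\text{ takes values in }\cP^+\quad\text{and}\quad\deg\cP^+=-N ,
\end{equation}
since these conditions pass to the polystable degeneration. Conversely, the Higgs bundle of a super-maximal representation satisfies \eqref{e:SMHiggs}.

We call a subsheaf of $\cG$ \emph{invariant} if it is generically preserved by $\ad\varphi$.

\begin{lem}\label{l:negative}
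Let $(P,\varphi)$ be semistable and let $V\subset\cG$ be a non-zero invariant subsheaf. Then $\deg V\leq0$. The inequality is strict if the local sections of $V$ tend to $0$ at some puncture.
\end{lem}

\begin{proof}
By (H1), $(\cG,\ad\varphi)$ has a polystable degeneration, so it is semistable. If $V'$ is the saturation of $V$, then $\deg V\leq\deg V'\leq\pardeg V'\leq0$. Under the last hypothesis, either $V\neq V'$, or $V'$ has positive weights at that puncture.
\end{proof}

\section{Symplectic geometry of super-maximal components}\label{s:symplectic}

In this section $G$ is Hermitian, $X=\CP^1$, the $a_i$ are positive, and $M$ is the set of super-maximal representations in $\Rep_C(\Sigma_{0,n},G)$. We may assume that $B$ is the Killing form.

\subsection{A finite dimensional model}
The group $K_\C$ acts faithfully on $\fp^+$, so the eigenvalues of $\ad a_i$ on $\fk$ lie in $(-1,1)$. A parabolic bundle is therefore an ordinary principal $K_\C$-bundle, with a point of the flag variety $K_\C/Q_{a_i}=K\cdot a_i$ above each $x_i$. The sheaf $\cP^+$ is the vector bundle associated with $\fp^+$.

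Suppose that $(P,\varphi)$ is semistable and satisfies \eqref{e:SMHiggs}. Since $[\varphi,\cP^+]=0$, Lemma~\ref{l:negative} gives $H^0(\cP^+)=0$, whence $\cP^+\simeq\cO(-1)^N$. By Grothendieck's theorem and faithfulness, the principal bundle is induced from $\cO(-1)$ by the central cocharacter $\zeta$. Its automorphism group is $K_\C$. The Higgs field is an element of
\[
H^0(\cP^+\otimes\Omega(D))=\fp^+\otimes H^0(\cO(n-3))\simeq(\fp^+)^{n-2}.
\]
So $(P,\varphi)$ is described by a $K_\C$-orbit in $W$. Conversely, every $y=(b,u)\in W$ defines a Higgs bundle satisfying \eqref{e:SMHiggs}.

A reduction $\tau$ to $Q_\xi$ is now a holomorphic map $\CP^1\to K_\C/Q_\xi$, and
\[
\pardeg\tau=\deg\tau+w(\tau),\qquad w(\tau)=\sum_i\big(b_i,\tau(x_i)\big)-B(\zeta,\xi).
\]
Here $\deg\tau$ is the degree of the filtration induced on the trivial bundle $\fg\otimes\cO$. It is non-positive, and it vanishes exactly when $\tau$ is constant. The term $(b,\tau(x))=\sum kl\dim\gr^{\tau(x)}_k\gr_l^b\fg$ is the pairing of two filtrations of $\fg$. For fixed $\xi$, the values of $\deg\tau$ are discrete and $w$ takes finitely many values.

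If $\tau$ is the constant reduction defined by $\xi$ and is admissible, then
\[
w(\tau)=\lim_{s\to+\infty}B\big(\mu(e^{-s\xi}y),\xi\big).
\]
This is the Hilbert--Mumford weight of $y$. Semistability of $y$ with respect to $\mu$ is thus the Higgs semistability condition restricted to constant reductions.

\begin{lem}\label{l:constant}
If the Higgs bundle of $y$ is semistable, every admissible reduction with $\pardeg\tau=0$ is constant.
\end{lem}

\begin{proof}
The subbundles $\cG_{\geq k}$ are invariant, so they have non-positive parabolic degree. As the integral of these degrees vanishes, they are all zero. Hence $\cG/\cG_{\geq k}$ is semistable of degree $0$. Its subbundle $\cP^+/\cP^+_{\geq k}$ is killed by $\ad\varphi$ and has positive weights, so it has no sections. Being a quotient of $\cO(-1)^N$, it is a sum of copies of $\cO(-1)$. So $\cP^+_{\geq k}(1)$ is a subbundle of degree $0$ of the trivial bundle $\fp^+\otimes\cO$, and it is constant. The filtration of $\fp^+$ determines $\tau$, by faithfulness.
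\end{proof}

\begin{lem}\label{l:GIT}
If $y$ is semistable with respect to $\mu$, its Higgs bundle is semistable.
\end{lem}

\begin{proof}
For $t\in(0,1]$, consider the weights $ta_1,\dots,ta_{n-1}$ and $(1-t)\zeta+ta_n$. They are positive and define the same flag varieties. For these weights, the parabolic degree of $\tau$ is $\deg\tau+tw(\tau)$.

Restrict $\xi$ to the finite test set, and suppose that some admissible $\tau$ has $\deg\tau+w(\tau)>0$. No such $\tau$ is constant. The ratio $-\deg\tau/w(\tau)$ therefore attains a minimum $t_0\in(0,1)$ among them. For $t=t_0$ the Higgs bundle is semistable and has a non-constant admissible reduction of parabolic degree $0$. This contradicts Lemma~\ref{l:constant}, applied to these weights.
\end{proof}

By the two lemmas, the two notions of semistability coincide, and so do the reductions of degree $0$. Hence the notions of stability and of polystable degeneration coincide too. The map $\mu$ is proper, because $B(\mu,\zeta)=\sum|u_j|^2+\mathrm{const}$. By (H1) and the Kempf--Ness theorem (see \cite{Sj}),
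\[
M\simeq W^{ss}/\!\!/K_\C\simeq\mu^{-1}(0)/K .
\]
This space is empty or connected, since $W^{ss}$ is Zariski open in the irreducible variety $W$.

The stabilizers in $\mu^{-1}(0)$ are finite unless some point is semistable but not stable. Such a point forces an equation $\sum_iB(a_i',\xi)=B(\zeta,\xi)$, where $\xi$ is in the finite test set and $a_i'$ is a conjugate of $a_i$ in the chosen Cartan subalgebra. These are the hyperplanes of Theorem~\ref{t:symplectic}.

\subsection{Existence}\label{ss:existence}
On $\fp^+$, the operator $\ad[u,u^*]=\ad u\,(\ad u)^*$ is non-negative. Take small positive elements $b_1,\dots,b_{n-1}$ and small vectors $u_j$. Then
\[
b_n=\zeta-\sum_{i<n}b_i-\sum_j[u_j,u_j^*]
\]
is positive. For $a_i=b_i$ we get $\mu^{-1}(0)\neq\emptyset$. So super-maximal representations exist for all $n\geq3$, which completes the proof of Theorem~\ref{t:SM}.

\subsection{The class of the symplectic form}
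Assume that the stabilizers are finite. Then $M$ is a compact complex orbifold, and we may assume $\dim M>0$. It carries two K\"ahler forms: the reduced form $\omega_{\mathrm{red}}$ and, by (H3), the form $\omega_G$. It suffices to show that $[\omega_G]=\pm[\omega_{\mathrm{red}}]$. Indeed, the sign is then $+$ because both classes are K\"ahler, and Moser's argument applies to the segment joining the two forms. We use the Chern--Weil method of Atiyah--Bott \cite{AB}. All bundles below are orbifold bundles.

Put $\hat a_i=a_i$ for $i<n$ and $\hat a_n=a_n-\zeta$, so that $\exp(2\pi i\hat a_i)=\exp(2\pi ia_i)$. The centralizer of this element is the stabilizer $K_i\subset K$ of $a_i$. The map $b_i$ reduces the principal $K$-bundle $\mu^{-1}(0)\to M$ to a $K_i$-bundle $R_i$. Let $F_i$ be the curvature of a connection $\nabla_i$ on $R_i$, and set $\eta_i=B(2\pi i\hat a_i,F_i)$.

The manifold $W$ retracts equivariantly onto $\{u=0\}$, which is the Hamiltonian product of the orbits of the $2\pi\hat a_i$. The usual formula for the class of a reduced form \cite{DH} gives
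\begin{equation}\label{e:red}
[\omega_{\mathrm{red}}]=\pm\sum_i[\eta_i].
\end{equation}

For $m\in M$, extend the flat $G_\C$-bundle of $\rho_m$ across $x_i$ by the gauge transformation $z^{\hat a_i}$. This gives a bundle $\mathbb E$ on $\CP^1\times M$. Near $x_i$ it is induced from the $K_i$-bundle $R_i'$ on $M$ of flat frames in which the monodromy is $\exp(2\pi ia_i)$.

The holomorphic maps $f_m$ depend smoothly on $m$, by Proposition~\ref{p:clopen}, and $z^{-\hat a_i}f_m$ is holomorphic at $x_i$. Viewed as maps to the compact dual $G_\C/(K_\C\exp\fp^-)$, they reduce $\mathbb E$ to the parabolic subgroup $K_\C\exp\fp^-$. Consider the Levi quotient of this reduction. On $\CP^1\times\{m\}$, it is the principal bundle $P_m$ twisted by $\cO(x_n)$ through $\zeta$, so it is holomorphically trivial. It is therefore the pull-back of the bundle $W^{ss}\to M$. Its flag at $x_i$ is the one induced by $R_i'$. We conclude that $\mathbb E$ is topologically a pull-back from $M$, and that $R_i'\simeq R_i$.

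Let $\Delta_i$ be a small disc around $x_i$ and $\Sigma^\circ$ the complement of these discs. Choose a connection on $\mathbb E$, with curvature $F$, such that:
\begin{itemize}
\item on $\Sigma^\circ\times\{m\}$ it is the flat connection of $\rho_m$;
\item on a neighbourhood of $\overline\Delta_i\times M$ it is $\nabla_i+\chi(|z|)\,i\hat a_i\,d\arg z$, where $\chi=0$ near the centre and $\chi=1$ near the boundary.
\end{itemize}
Since $\mathbb E$ is a pull-back, the $2$-form $\int_{\CP^1}\frac12B(F\wedge F)$ on $M$ is exact. The disc $\Delta_i$ contributes $\eta_i$ to it. On $\Sigma^\circ$, the curvature has no component purely along the surface. Contracted with $v\in T_mM$, it gives a closed $\mathrm{Ad}\,\rho_m$-valued $1$-form which represents $v$ and vanishes near the boundary. So $\Sigma^\circ$ contributes $\pm\omega_G$, by the definition of $\omega_G$. Thus $[\omega_G]=\pm\sum[\eta_i]$. Together with \eqref{e:red}, this proves Theorem~\ref{t:symplectic}.

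\section{Classification of compact components}\label{s:classification}

In this section $G$ and $g$ are arbitrary, and $M$ is a compact component satisfying the hypothesis of Theorem~\ref{t:classification}(a). We say that a semistable Higgs bundle \emph{lies in $M$} if its polystable degeneration does. The proof rests on the centralizer sheaf
\[
\cZ=\ker\big(\ad\varphi:\cP\to\cK^\vee\otimes\Omega\big).
\]
It is a non-zero subbundle of $\cP$, and it generically contains $\varphi$. By Serre duality, $\mathbb H^2(\mathcal C^\bullet)=H^0(\cZ)^*$.

\subsection{The genus is zero}

\begin{lem}\label{l:nilpotent}
If $(P,\varphi)$ lies in $M$, then $\varphi$ is nilpotent at every point.
\end{lem}

\begin{proof}
The family $(P,t\varphi)$, $t\in\C^*$, is semistable and connected, so it lies in $M$. By compactness, the coefficients of the characteristic polynomial of $t\ad\varphi$ are bounded. The non-leading ones are homogeneous of positive degree in $t$, so they vanish.
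\end{proof}

Start from the Higgs bundle of a representation $\rho$ in $M$, which we take Zariski dense if possible. It has the following property:
\begin{equation}\label{e:star}
\text{every non-zero subsheaf of $\cZ$ has negative degree.}
\end{equation}
If some $C_i$ is strictly elliptic, this follows from Lemma~\ref{l:negative}. If $\rho$ is Zariski dense, the saturation of a counterexample would have parabolic degree $0$, hence be flat by (H1). It would define a non-zero ideal of $\fg$ contained in $\fp$. Such an ideal is abelian, which is impossible.

Property \eqref{e:star} is open, by properness of Quot schemes, and it implies $\mathbb H^2(\mathcal C^\bullet)=0$. By (H2), our Higgs bundle belongs to a family over a smooth irreducible variety $S$ whose Kodaira--Spencer maps $T_sS\to\mathbb H^1(\mathcal C^\bullet)$ are all surjective. Shrinking $S$, we may assume that all its members are semistable and satisfy \eqref{e:star}. They all lie in $M$. From now on, $(P,\varphi)$ denotes a \emph{general} member of this family.

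The next argument is related to Laumon's proof that the global nilpotent cone is Lagrangian \cite{La}.

\begin{prop}\label{p:acyclic}
We have $g=0$, and $\cZ$ is a sum of copies of $\cO(-1)$.
\end{prop}

\begin{proof}
There are finitely many nilpotent $K_\C$-orbits in $\fp$, and each is invariant under scalars \cite{KR}. By Lemma~\ref{l:nilpotent}, on a dense open subset of $S\times(X\setminus D)$ the Higgs field takes its values in a single orbit. There, in any local trivialization, its derivative along $S$ lies in the tangent space $[\fk,\varphi]$ of this orbit. That space is orthogonal to the centralizer of $\varphi$ in $\fp$. Since the Kodaira--Spencer map is surjective, the map
\[
\mathbb H^1(\mathcal C^\bullet)\longrightarrow H^0(\cZ^\vee\otimes\Omega)
\]
induced by the restriction $\cP^\vee\to\cZ^\vee$ is zero.

This map is also surjective. Indeed, on a curve $\mathbb H^1(\mathcal C^\bullet)$ surjects onto the sections of the cokernel of $\mathcal C^\bullet$, and $\cZ^\vee\otimes\Omega$ is the quotient of this cokernel by its torsion. So $H^1(\cZ)=0$ by Serre duality. By \eqref{e:star}, $H^0(\cZ)=0$ and $\deg\cZ<0$. Riemann--Roch gives $\deg\cZ=(g-1)\rk\cZ$, so $g=0$. A bundle on $\CP^1$ without cohomology is a sum of copies of $\cO(-1)$.
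\end{proof}

This proves Theorem~\ref{t:classification}(a).

\subsection{The splitting type}
Now $X=\CP^1$ and $n\geq3$. Write $\cP=\bigoplus\cO(d_k)$. We call the $d_k$ the \emph{degrees} of $\cP$, and let $\cP^{\geq a}$ be the sum of the summands of degree at least $a$. For subsheaves $V,V'$ of $\cG$, we write $[V,V']$ for the image sheaf of $V\otimes V'$, without saturating it.

The following lemma exploits the fact that the splitting type of a general member does not move. Landesman and Litt \cite{LL} use a similar principle for isomonodromic deformations.

\begin{lem}\label{l:gap}
The image of the bracket $H^0(\cP\otimes\cP^\vee\otimes\Omega)\to H^0(\cK^\vee\otimes\Omega)$ is contained in $[\varphi,H^0(\cP)]$.
\end{lem}

\begin{proof}
Near a general point of $S$, the splitting type of $\cP$ is constant, so the family of vector bundles $\cP$ is locally trivial. Hence $\ad:H^1(\cK)\to H^1(\End\cP)$ vanishes on the image of $\mathbb H^1(\mathcal C^\bullet)$. This image is the kernel of $\ad\varphi:H^1(\cK)\to H^1(\cP^\vee\otimes\Omega)$. The lemma is the Serre dual of this inclusion of kernels.
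\end{proof}

We also recall that the $\fk$-module $\fp$ is irreducible unless $G$ is Hermitian, in which case $\fp^+$ and $\fp^-$ are its only non-zero proper submodules.

\subsection{The case of strictly elliptic classes}
We prove Theorem~\ref{t:classification}(b). All the weights of $\cP$ are now positive. Thus $\cP^\vee=\cP(D)$ and $\cP^\vee\otimes\Omega\simeq\cP(n-2)$. Set
\[
\cF=\cP^{\geq-1},\qquad\cJ=[\cF,\cF]\subset\cK,\qquad j=\rk\cJ .
\]
By Proposition~\ref{p:acyclic}, $\cZ\subset\cF$.

\begin{lem}\label{l:lagrangian}
The subbundle $\cF$ is isotropic for $B$ and has rank $d/2$. The degrees of $\cP/\cF$ are at most $1-n$, and $\varphi\in H^0(\cF(n-2))$.
\end{lem}

\begin{proof}
The $\psi\in H^0(\cP(n-2))$ for which $(P,\psi)$ is semistable form a Zariski open set containing $\varphi$. This set is connected, so these Higgs bundles lie in $M$. By Lemma~\ref{l:nilpotent} and density, $B(\psi,\psi)=0$ for every $\psi\in H^0(\cP(n-2))$. These sections generate $\cP^{\geq2-n}(n-2)$, so $\cP^{\geq2-n}$ is isotropic and has rank at most $d/2$.

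Since $\cP^\vee\simeq\cP(n)$, the list of degrees is invariant under $a\mapsto-n-a$. Hence $\rk\cP^{\geq2-n}=d-\rk\cF$, and $\rk\cF\geq d/2$. As $n\geq3$, we also have $\cF\subset\cP^{\geq2-n}$. So these two subbundles are equal, of rank $d/2$.
\end{proof}

At a general point $x$, we have $\cF_x=\cF_x^\perp$. The identity $B([k,u],v)=B(k,[u,v])$ shows that the stabilizer of $\cF_x$ in $\fk$ is $\cJ_x^\perp$.

Suppose first that $\cJ=0$. Then $\cF_x$ is $\fk$-invariant, so $G$ is Hermitian and $\cF=\cP^+$ for a suitable complex structure on $\XX$. Moreover $[\varphi,\cF]=0$, so $\cP^+=\cZ\simeq\cO(-1)^N$. Thus \eqref{e:SMHiggs} holds and $M$ contains a super-maximal representation. By Theorem~\ref{t:SM}, it consists of such representations. Statement (b) is therefore a consequence of the following proposition.

\begin{prop}\label{p:bound}
If $\cJ\neq0$, then $n\leq2+d/4$ and $n<3+d/(2\nu)$.
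\end{prop}

\begin{proof}
Since $\cJ\neq0$, we have $\rk\cF\geq2$. So $d\geq4$ and $\nu<\infty$, which settles the case $n=3$. Assume $n\geq4$.

\medskip\noindent\emph{Step 1: an exact sequence.}
The bundle $\cF\otimes\cF(n-2)$ is a globally generated subbundle of $\cP\otimes\cP^\vee\otimes\Omega$. By Lemma~\ref{l:gap}, its image $\cJ(n-2)$ is generated by sections $[\varphi,v]$ with $v\in H^0(\cP)=H^0(\cP^{\geq0})$. This has two consequences. First, the sequence
\begin{equation}\label{e:exact}
0\longrightarrow\cZ\longrightarrow\cF\xrightarrow{\ \ad\varphi\ }\cJ(n-2)\longrightarrow0
\end{equation}
is exact. Second, $\cJ=[\cF,\cP^{\geq0}]$, so the degrees of $\cJ$ are at least $-1$.

The degrees of $[\cJ,\cF]$ are then at least $-2>1-n$, so $[\cJ,\cF]\subset\cF$ by Lemma~\ref{l:lagrangian}. Therefore $\cF\oplus\cJ$ is invariant. Its local sections tend to $0$ at the punctures, so $\deg\cF+\deg\cJ<0$ by Lemma~\ref{l:negative}. Taking Euler characteristics in \eqref{e:exact} gives $\deg\cF+d/2=\deg\cJ+(n-1)j$. We obtain
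\begin{equation}\label{e:count}
(n-1)j+2\deg\cJ<\frac d2 .
\end{equation}

\medskip\noindent\emph{Step 2: the second bound.}
Since $\deg\cJ\geq-j$, inequality \eqref{e:count} gives $(n-3)j<d/2$. It remains to see that $j\geq\nu$.

The space $\cJ_x$ is isotropic, because $B([\cF,\cF],\cJ)=B(\cF,[\cF,\cJ])=0$. So it is not contained in the centre of $\fk$, which is non-degenerate and of dimension at most $1$. Hence some simple ideal of $\fk$ does not stabilize $\cF_x$. The corresponding simple group acts non-trivially on the $K_\C$-orbit of $\cF_x$ in the Grassmannian, which has dimension $j$. Its maximal torus acts there with finite kernel, so $j\geq\nu$.

\medskip\noindent\emph{Step 3: the first bound, when $\cJ$ has a summand $\cO(-1)$.}
Composing the bracket with the projection onto this summand gives an alternating form $\varpi:\cF\otimes\cF\to\cO(-1)$. By \eqref{e:exact} and the vanishing of $H^1(\cZ)$, the map
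\[
H^0(\cF)\to H^0(\cO(n-3)),\qquad v\mapsto\varpi(\varphi,v),
\]
is onto a space of dimension $n-2$.

Split $\cF=\cF_{>0}\oplus\cF_0\oplus\cF_{-1}$ according to the degrees. For degree reasons, $\varpi$ vanishes on $\cF_{>0}\otimes\cF$ and on $\cF_0\otimes\cF_0$, and it is a constant pairing on $\cF_0\otimes\cF_{-1}$. The rank of this pairing is at most $\min(\rk\cF_0,\rk\cF_{-1})\leq d/4$. The sections $v$ with $\varpi(\cdot,v)=0$ thus form a subspace of $H^0(\cF)$ of codimension at most $d/4$. Hence $n-2\leq d/4$.

\medskip\noindent\emph{Step 4: the first bound, when all degrees of $\cJ$ are non-negative.}
If $j\geq2$, then \eqref{e:count} gives $n-1<d/4$. It remains to exclude the case $\cJ\simeq\cO(\ell)$ with $\ell\geq0$.

In that case $\cJ$ is not invariant, by Lemma~\ref{l:negative}, so $[\cJ,\cF]\neq0$. At a general point, write $[u,v]=\varpi(u,v)e$ for $u,v\in\cF_x$. Compose $\ad e|_{\cF_x}$ with a linear form so as to obtain a non-zero form $\theta$ on $\cF_x$. The Jacobi identity reads $\varpi\wedge\theta=0$, so $\varpi$ has rank $2$.

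Let $\mathcal R\subset\cF$ be the kernel of the bracket $\cF\otimes\cF\to\cJ$. It is a subbundle of corank $2$, contained in $\cZ$. The bracket induces a non-zero map $\det(\cF/\mathcal R)\to\cO(\ell)$, so $\deg(\cF/\mathcal R)\leq\ell$. On the other hand, by \eqref{e:exact}, $\cF/\mathcal R$ is an extension of $\cO(\ell+n-2)$ by the line bundle $\cZ/\mathcal R$. The latter has degree at least $-1$, by Proposition~\ref{p:acyclic}. So $\ell+n-3\leq\ell$, contradicting $n\geq4$.
\end{proof}

\subsection{The general case}
We prove Theorem~\ref{t:classification}(c). Put $r=\dim G$ and $h=\dim H^0(\cP)$.

\begin{lem}
We have $h+1\leq r^2$.
\end{lem}

\begin{proof}
We may assume $h>0$. Define subsheaves of $\cG$ by $V_0=\cP^{\geq0}$ and $V_{k+1}=V_k+[\cZ,V_k]$. Let $q_0=\rk V_0$ and $q_k=\rk(V_k/V_{k-1})$. Since $\cZ(1)$ is trivial, $V_k(k)$ is globally generated, so $\deg(V_k/V_{k-1})\geq-kq_k$.

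Let $\ell\leq r-1$ be the first index with $q_{\ell+1}=0$. Then $V_\ell$ is generically stable under $\cZ$, hence invariant, and $\deg V_\ell\leq0$. It follows that
\[
h=q_0+\deg V_0\leq q_0+\sum_{k=1}^{\ell}kq_k\leq r(r-1).\qedhere
\]
\end{proof}

Suppose that the bracket has a non-zero component $\cK\otimes\cO(d_k)\to\cO(d_l)$. Dually, it embeds the summand $\cO(d_k-d_l-2)$ of $\cP\otimes\cP^\vee\otimes\Omega$ into $\cK^\vee\otimes\Omega$. Lemma~\ref{l:gap} then gives $d_k-d_l-1\leq h$. Consequently
\begin{equation}\label{e:drop}
[\cK,\cP^{\geq a}]\subset\cP^{\geq a-r^2}\qquad\text{for all }a .
\end{equation}

Assume that $\cZ_x$ generates the $\fk$-module $\fp$ at a general point $x$. It does so in at most $d-1$ steps. Since $\cZ\subset\cP^{\geq-1}$, \eqref{e:drop} shows that all degrees of $\cP$ are at least $-1-(d-1)r^2\geq-dr^2$. So $-\deg\cP\leq d^2r^2\leq r^4$.

On the other hand, $-\deg\cP$ is the sum of the weights of $\cP$. A non-trivial element of $K$ acts on $\fp$ as a non-trivial rotation. The weights at each puncture therefore add up to a positive integer, and $-\deg\cP\geq n$.

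Thus, if $n>r^4$, the module generated by $\cZ_x$ is proper. So $G$ is Hermitian, and $\varphi$ takes values in $\cP^+$ or in $\cP^-$. This is a closed condition, so it holds on all of $S$, and in particular for the Higgs bundle of $\rho$. The harmonic map of $\rho$ is then holomorphic or antiholomorphic. As the complex structure on the surface was arbitrary, Theorem~\ref{t:classification} is proved.

\subsection{Sharpness}

\begin{prop}\label{p:sharp}
Let $n\geq3$, $q=n-2$ and $G=\PU(2,q)$, so that $n=2+d/4$. For some strictly elliptic classes, $\Rep_C(\Sigma_{0,n},G)$ has a component homeomorphic to $\CP^{q^2+q-1}$ which contains no super-maximal representation.
\end{prop}

\begin{proof}
Let $E=E_0\oplus E_1\oplus E_2=\cO\oplus\cO^q\oplus\cO(-1)$. At every puncture, give the three summands the weights $0$, $\varepsilon$ and $2\varepsilon$, with $\varepsilon>0$ small. The splitting $(E_0\oplus E_2)\oplus E_1$ defines a parabolic $K_\C$-bundle. The corresponding classes are strictly elliptic, since the eigenvalues on $\fp$ are $e^{\pm2\pi i\varepsilon}$.

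Fix a map $\varphi_2:E_1\to E_2(n-2)=\cO(n-3)$ which is an isomorphism on global sections. For every non-zero $\varphi_1:E_0\to E_1(n-2)$, the sum $\varphi=\varphi_1+\varphi_2$ is a Higgs field.

We claim that $(E,\varphi)$ is stable. For small $\varepsilon$, it is enough to check strict slope inequalities without the weights. A proper subbundle of negative degree has slope at most $-1/(q+1)$, which is less than the slope $-1/(q+2)$ of $E$. A non-zero subbundle of degree $0$ is a constant subbundle of $E_0\oplus E_1$. If it is invariant, $\varphi_2$ kills its projection to $E_1$, so it equals $E_0$. But $E_0$ is not invariant. This proves the claim.

An isomorphism between two of these Higgs bundles preserves $E_1$, $E_0\oplus E_2$, and the fibres of $E_2$ at the punctures. It is therefore diagonal. Compatibility with $\varphi_2$ forces it to be scalar on $E_1$, so it only rescales $\varphi_1$. We get a continuous injection
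\[
\mathbf P\big(H^0(\cO(n-2))^q\big)=\CP^{q^2+q-1}\longrightarrow\Rep_C(\Sigma_{0,n},G).
\]

The representations in the image are irreducible. Their centralizers in $G$ are trivial, since no non-trivial scalar preserves the set $\{1,e^{2\pi i\varepsilon},e^{4\pi i\varepsilon}\}$. Near them, $\Rep_C(\Sigma_{0,n},G)$ is thus a manifold of real dimension
\[
\sum_i\dim C_i-2\dim G=(q+2)(4q+2)-2(q+1)(q+3)=2(q^2+q-1).
\]
By invariance of domain the image is open. Being compact and connected, it is a component. Finally, one of $\varphi_1,\varphi_2$ takes values in $\cP^+$ and the other in $\cP^-$, so the harmonic maps are neither holomorphic nor antiholomorphic.
\end{proof}

\end{document}
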